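# A short proof that acute triangles have no hot spots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Siudeja's theorem that the hot spots conjecture holds for acute triangles with an angle at most π/6. A counting argument then removes the restriction on the angle, without deforming the triangle or estimating the eigenvalue. We also prove by hand that the second Neumann eigenvalue of every non-equilateral triangle is simple.

## 1. Results and previous work

Let $T$ be an open triangle with Neumann eigenvalues $0=\mu_1<\mu_2\le\mu_3\le\cdots$. Let $u$ be any real eigenfunction for $\mu_2$.

**Theorem A.** *If $T$ is acute and has an angle at most $\pi/6$, then $\nabla u\neq0$ everywhere in $T$. In particular, $u$ attains its maximum and minimum only on $\partial T$.*

This is the main theorem of Siudeja [S]. Sections 2 and 3 contain its complete proof. Sections 4 and 5 prove two supplements, neither of which is needed for Theorem A.

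**Theorem B.** *The conclusion of Theorem A holds for every acute triangle.*

**Theorem C.** *If $T$ is any non-equilateral triangle, then $\mu_2<\mu_3$.*

### Known proofs

The hot spots conjecture for obtuse and right triangles was settled in [BB, AB]. For acute triangles there are three approaches.

1. Siudeja [S], extending Miyamoto [M], proves Theorem A by excluding critical points on two prescribed sides. This requires a symmetry theorem for kites, which rests on sharp eigenvalue bounds and a polynomial inequality of degree eight. He also uses Theorem C, whose acute case he proves with computer assistance.
2. Judge and Mondal [JM1, JM2] prove Theorem B by following critical points and their indices along a path of triangles. Chen, Gui and Yao [CGY] use another continuity argument to obtain Theorems B and C and much finer information about $u$.
3. A 2026 preprint of OpenAI [O] treats all smooth simply connected planar domains. It uses conformal mapping, a variational principle for vector fields, and a conditional negativity theorem for a quotient of Green kernels. Extensions that cover triangles appear in [P, B].

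### What is new

The three statements are known; the contribution is their proofs.

- For Theorem A, monotonicity of $u$ on one side suffices, and that side can be chosen according to the signs of $u$. This removes the kites and the need for simplicity. The only numerical eigenvalue bound comes from a linear test function.
- For Theorem B, we count the sign changes of the three derivatives parallel to the sides simultaneously. This replaces the continuity method and the classification of critical points.
- For Theorem C, monotonicity under stretching reduces the problem to one $2\times2$ determinant.

The auxiliary ideas come from earlier work. They are credited and proved where they occur.

## 2. Three lemmas

In Sections 2–4, $T$ is acute and $\mu=\mu_2=k^2$ with $k>0$. Sides are closed segments. We write $\nu$ for the outer unit normal, $\tau$ for the counterclockwise unit tangent, and $u'=\partial_\tau u$. Thus $\nabla u=u'\tau$ on each side. Put
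$$q(f,g)=\int_T(\nabla f\cdot\nabla g-\mu fg),\qquad q(f)=q(f,f).$$

We use three standard facts.

**(V) Variational principle.** If $0\ne f\in H^1(T)$ has mean zero, then $q(f)\ge0$. Equality holds only if $f$ is a Neumann eigenfunction for $\mu$.

**(R) Regularity.** Solutions of $\Delta v+\mu v=0$ are real analytic, and $u$ extends analytically across each open side by reflection. In polar coordinates near a vertex of angle $\alpha$, separation of variables gives the termwise differentiable expansion
$$u=\sum_{n\ge0}c_nJ_{n\pi/\alpha}(kr)\cos(n\pi\theta/\alpha)\tag{1}$$
(see [JM1, §4]). Since $\pi/\alpha>2$, we have $u\in C^2(\overline T)$.

**(J) Crossing.** If four distinct points $P_1,P_2,P_3,P_4$ lie on $\partial T$ in this cyclic order, then every path in $\overline T$ from $P_1$ to $P_3$ meets every path in $\overline T$ from $P_2$ to $P_4$.

A *solution* will mean a function $v\in C^1(\overline T)$ with $\Delta v+\mu v=0$ in $T$. No boundary condition is imposed. Its *nodal domains* are the components of $\{z\in\overline T:v(z)\neq0\}$. They are relatively open and path connected.

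If $D$ is a union of nodal domains, then $v_D=v\mathbf 1_D$ is Lipschitz, because any segment in $\overline T$ that leaves $D$ contains a zero of $v$. Green's formula gives
$$q(v_D)=q(v,v_D)=\int_{D\cap\partial T}v\,\partial_\nu v.\tag{2}$$

The first lemma is Courant's argument, in the form used by Miyamoto [M].

**Lemma 1.** *Let $D_1,D_2,D_3$ be disjoint nonempty unions of nodal domains of a solution $v$. Then $q(v_{D_i})\le0$ for at most one $i$.*

*Proof.* Suppose the inequality holds for $i=1,2$. Some nontrivial linear combination $f$ of $v_{D_1}$ and $v_{D_2}$ has mean zero, and $q(f)\le0$. By (V), $f$ is an eigenfunction. It vanishes on $D_3$, contradicting analyticity. ∎

In particular, by (2), $u$ has exactly two nodal domains, $\{u>0\}$ and $\{u<0\}$.

The next proof uses Filonov's plane wave trick [F], as adapted in [LR, JM2].

**Lemma 2.** *If a solution $v$ satisfies $v\,\partial_\nu v=0$ on one side, then every nodal domain of $v$ meets one of the other two sides.*

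*Proof.* Put the given side on the $x$-axis. Choose $\delta$ so that $\varphi=\sin(kx+\delta)$ has mean zero, and let $\psi=\cos(kx+\delta)$. Since $\varphi$ violates the Neumann condition on the other sides, (V) gives $q(\varphi)>0$. As $q(\varphi)+q(\psi)=0$, we get $q(\psi)<0$. Hence $\psi$ has nonzero mean.

Suppose a nodal domain $D$ misses the other two sides. Then $q(v_D)=0$ by (2), and $q(\psi,v_D)=\int_{\partial T}v_D\,\partial_\nu\psi=0$. Choose $b$ so that $v_D-b\psi$ has mean zero. Then
$$0\le q(v_D-b\psi)=b^2q(\psi).$$
So $b=0$, and $v_D$ is a Neumann eigenfunction by (V). It vanishes on a side, so its extension by zero across that side still solves the equation. This contradicts analyticity. ∎

The third lemma is essentially [JM1, Lemma 7.1].

**Lemma 3.** *If $u$ is monotone on one side $S$, then $\nabla u\ne0$ everywhere in $T$.*

*Proof.* We may assume $u'\ge0$ on $S$. Put the origin at the opposite vertex and consider the solution $w=xu_y-yu_x$. It vanishes on the two sides through the origin. On $S$ it equals $hu'\ge0$, where $h$ is the altitude onto $S$.

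By Lemma 2 every nodal domain of $w$ meets $\partial T$, so $w\ge0$ in $T$. Thus $\Delta w\le0$, and the strong maximum principle gives either $w>0$ in $T$ or $w\equiv0$.

In the second case $u$ is constant on $S$ and along circular arcs centred at the origin. It is then constant on an open set, which is impossible. Hence $w>0$, and so $\nabla u\neq0$, in $T$. ∎

## 3. Proof of Theorem A

Let the angle at the vertex $A$ be at most $\pi/6$. We show that $u$ is monotone on one of the two sides through $A$.

**Step 1: a bound on $k$.** Let the longest side be $[0,L]\times\{0\}$, and let the third vertex have abscissa $a$. The variance of $x$ over $T$ is
$$\frac{L^2-aL+a^2}{18}\ge \frac{L^2}{24}.$$
Testing (V) with $x$ minus its mean gives $k^2\le24/L^2$. The altitude $h$ onto either side through $A$ is at most $L\sin(\pi/6)=L/2$. Therefore
$$kh\le\sqrt6<\pi.$$

**Step 2: quasiconvexity.** Let $S$ be a side through $A$. We claim that both functions $u^\pm=\max(\pm u,0)$ satisfy
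$$u^\pm(P_2)\le\max\{u^\pm(P_1),u^\pm(P_3)\}\tag{3}$$
whenever $P_1,P_2,P_3$ lie on $S$ in this order.

Otherwise, after possibly replacing $u$ by $-u$, there is $c>0$ with $u(P_1),u(P_3)<c<u(P_2)$. Put $S$ on the $x$-axis with $T$ above it. Following [M, S], consider the solution
$$v=c\cos ky-u,\qquad \partial_\nu v=-ck\,\nu_y\sin ky.$$
On $S$ we have $\partial_\nu v=0$. On the other sides $\nu_y>0$, because $T$ is acute, so $\partial_\nu v\le0$ there by Step 1. By (2), every positive nodal domain $D$ of $v$ has $q(v_D)\le0$.

Since $v(P_2)<0$, there is also a negative nodal domain. Lemma 1 therefore shows that $P_1$ and $P_3$ are joined by a path in $\{v>0\}$. By Lemma 2, $P_2$ is joined to another side by a path in $\{v<0\}$. These paths are disjoint, contradicting (J). This proves (3).

**Step 3: choice of the side.** We may assume $u(A)\ge0$. By Lemma 2, $u$ is negative somewhere on a side through $A$. Call this side $AB$.

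Since $u^-(A)=0$, (3) shows that $u^-$ is nondecreasing from $A$ to $B$. In particular $u(B)<0$. Since $u^+(B)=0$, (3) also shows that $u^+$ is nonincreasing from $A$ to $B$. Thus $u=u^+-u^-$ is monotone on $AB$, and Lemma 3 finishes the proof. ∎

## 4. All acute triangles

We need a cyclic form of the elementary Davenport–Schinzel bound.

**Lemma 4.** *Let $P_1,\dots,P_s$, with $s\ge2$, be distinct points in cyclic order on $\partial T$. Suppose they are covered by pairwise disjoint path connected subsets of $\overline T$, and no two cyclically consecutive points lie in the same set. Then at least $s/2+1$ sets are used.*

*Proof.* This is clear if all the points lie in different sets. Otherwise, relabel cyclically so that $P_1$ and $P_j$ lie in one set $D$, where $3\le j\le s-1$. Both lists $P_1,\dots,P_{j-1}$ and $P_j,\dots,P_s$ satisfy the hypothesis. By (J), $D$ is the only set used by both. Induction gives at least $s/2+2-1$ sets. ∎

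### Proof of Theorem B

By Lemma 3, it suffices to derive a contradiction from the assumption that $u'$ changes sign on every side.

Let $c_n$ be the first nonzero coefficient of (1) at a vertex. As $r\to0$,
$$u_r=\begin{cases}-\tfrac12\mu c_0\,r\,(1+o(1)),&n=0,\\[2pt] \kappa\, r^{n\pi/\alpha-1}\bigl(\cos(n\pi\theta/\alpha)+o(1)\bigr),&n\ge1,\end{cases}\tag{4}$$
with $\kappa\neq0$. So each vertex is an isolated zero of $u'$. By analyticity, $u'$ has finitely many zeros on $\partial T$.

Cut $\partial T$ at the vertices and at the sign changes of $u'$. This produces $m\ge6$ open *arcs*.

Let $\tau_1,\tau_2,\tau_3$ be the tangents of the three sides, and consider the solutions $v_i=\tau_i\cdot\nabla u$. On the boundary,
$$v_i=(\tau_i\cdot\tau)\,u'.$$
Since $T$ is acute, $\tau_i\cdot\tau_j<0$ for $i\ne j$. Thus each $v_i$ has a strict sign on each arc, apart from finitely many zeros. Let $s_i$ be the number of sign changes of $v_i$ around $\partial T$.

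**Step 1: counting sign changes directly.** At each of the $m-3$ cut points that are not vertices, all three $v_i$ change sign. In particular $s_i\ge3$.

At a vertex, exactly two of the three factors $\tau_i\cdot\tau$ change sign. So exactly one $v_i$ changes sign there if $u'$ does, and exactly two do otherwise. If $\rho$ is the number of vertices where $u'$ does not change sign, then
$$s_1+s_2+s_3=3(m-3)+3+\rho.\tag{5}$$

**Step 2: each arc has positive energy for at most one $v_i$.** We use an identity of Tao, recorded in [JM2]. On a side,
$$\partial_\nu v_i=(\tau_i\cdot\nu)\,u_{\nu\nu}=-(\tau_i\cdot\nu)(u''+\mu u).$$
If an arc $I$ runs counterclockwise from $P$ to $Q$, then $u'(P)=u'(Q)=0$. Hence
$$e_i(I):=\int_Iv_i\,\partial_\nu v_i=-\frac\mu2\,(\tau_i\cdot\tau)(\tau_i\cdot\nu)\bigl(u(Q)^2-u(P)^2\bigr).$$
This is zero when $\tau_i=\tau$. For the other two indices, the factors $\tau_i\cdot\tau$ are both negative, while the factors $\tau_i\cdot\nu$ have opposite signs. So $e_i(I)>0$ for at most one $i$.

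**Step 3: each $v_i$ needs at least $s_i/2$ arcs of positive energy.** Fix $i$ and write $v=v_i$. Let $\Omega^\pm$ be the union of $\{\pm v>0\}\subset\overline T$ with the arcs on which $\pm v\ge0$. These two sets are disjoint. Call the path components of $\Omega^+$ and those of $\Omega^-$ *cells*.

Each arc lies in a single cell. Apart from finitely many zeros of $v$, each cell $D$ is a nonempty union of nodal domains. So (2) gives
$$q(v_D)=\sum_{I\subset D}e_i(I).$$

Apply Lemma 4 to $s_i$ boundary points at which $v$ alternates in sign. There are at least $s_i/2+1$ cells, hence at least three. By Lemma 1, all cells but at most one have $q(v_D)>0$. Therefore at least $s_i/2$ arcs satisfy $e_i(I)>0$.

**Step 4: conclusion.** Steps 2 and 3 give $s_1+s_2+s_3\le2m$. By (5), this says
$$m+\rho\le6.$$
Hence $m=6$ and $\rho=0$. So $u'$ changes sign exactly once inside each side, and also at each vertex. After possibly replacing $u$ by $-u$, all three vertices are local maxima of $u|_{\partial T}$.

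By (4), at each vertex either $u>0$ (the case $n=0$), or $u=0$ and $u$ increases along some ray (the case $n\ge1$). Since $\{u>0\}$ is path connected, any two vertices are joined by a path in $\{u\ge0\}$.

By Lemma 2, the set $\{u<0\}$ meets the union of any two sides. It therefore meets the interiors of two different sides, say $AB$ and $AC$, and it contains a path joining them. This path is disjoint from a path in $\{u\ge0\}$ from $A$ to $B$, contradicting (J). ∎

## 5. Simplicity of the eigenvalue

We prove Theorem C by transplanting to an equilateral triangle, as in [LS, S]. The two upper bounds in (6) below are also used in [S].

Let $E$ be an equilateral triangle of side $1$, and let $\|\cdot\|$ be the norm of $L^2(E)$. By Lamé's classical solution [Mc], the Neumann spectrum of $E$ begins
$$0,\ \lambda,\ \lambda,\ 3\lambda,\qquad\text{where }\lambda=16\pi^2/9.$$
If the vertices are $(\pm\frac12,0)$ and $(0,\frac{\sqrt3}2)$, the $\lambda$-eigenspace $W$ is spanned by a function even in $x$ and the odd function
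$$\phi=\sin\frac{4\pi x}3+2\sin\frac{2\pi x}3\cos\frac{2\pi y}{\sqrt3}.$$
Direct integration shows that the averages of $|\nabla\phi|^2$ and $\phi_y^2$ over $E$ are $8\pi^2/3$ and $4\pi^2/3-81/8$. Hence
$$p:=\frac{\|\phi_y\|^2}{\|\nabla\phi\|^2}=\frac12-\frac{243}{64\pi^2}\in\Bigl(0,\frac18\Bigr).$$

Give $W$ the inner product $\int_E\nabla f\cdot\nabla g$. *For every unit vector $e$, the form $\|\partial_ef\|^2$ on $W$ has eigenvalues $p$ and $1-p$.* Indeed, its trace and determinant are trigonometric polynomials of degree at most four in the angle of $e$. By symmetry they have period $\pi/3$, so they are constant. The forms for $e$ and $e^\perp$ sum to the identity, so the trace is $1$. For $e=(0,1)$, parity shows that $\phi$ is an eigenvector, with eigenvalue $p$.

### Proof of Theorem C

By the singular value decomposition, we can rotate $E$ so that $T$ is similar to its image under $(x,y)\mapsto(x/\sqrt{1+t},\,y)$ for some $t>0$. The eigenvalues $\mu_j(t)$ of this image are the min–max values of the quotient
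$$\frac{\|\nabla f\|^2+t\|f_x\|^2}{\|f\|^2},\qquad f\in H^1(E).$$
In particular, they are nondecreasing in $t$.

Choose an orthonormal basis $f_1,f_2$ of $W$ with $\|\partial_xf_1\|^2=p$ and $\|\partial_xf_2\|^2=1-p$. The variance of $y$ on $E$ is $1/24$ in every orientation. Testing with $f_1$, and with $y$ minus its mean, gives
$$\mu_2(t)\le\min\{\lambda(1+pt),\,24\}.\tag{6}$$

*Suppose first that $pt\le2/5$.* Let $f$ be $L^2$-orthogonal to $1$ and $f_1$. Write $f=af_2+g$, with $g$ orthogonal to $1$ and $W$, and put $b=\|\nabla g\|$. Then
$$\|\nabla f\|^2=a^2+b^2,\qquad \lambda\|f\|^2\le a^2+b^2/3.$$
Since $\int\nabla f_2\cdot\nabla g=0$, we have
$$\Bigl|\int\partial_xf_2\,g_x\Bigr|=\Bigl|\int\partial_yf_2\,g_y\Bigr|\le\sqrt p\,b.$$
Thus $\|f_x\|^2\ge(1-p)a^2-2\sqrt p\,|a|b$, and
$$\|\nabla f\|^2+t\|f_x\|^2-\lambda(1+pt)\|f\|^2\ \ge\ t(1-2p)a^2-2t\sqrt p\,|a|b+\frac{2-pt}3\,b^2.$$
The right side is positive definite in $(|a|,b)$, because
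$$(1-2p)(2-pt)>\frac34\cdot\frac85=\frac65\ge3pt.$$
By the max–min principle and (6), $\mu_3(t)>\lambda(1+pt)\ge\mu_2(t)$.

*Suppose now that $pt>2/5$.* Monotonicity, the first case and (6) give
$$\mu_3(t)\ge\mu_3\Bigl(\frac2{5p}\Bigr)>\frac75\lambda=\frac{112\pi^2}{45}>24\ge\mu_2(t).\qquad∎$$
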